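\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}

\begin{document}

\title[Correction to the quasi-static limit]{A short proof of the
correction to the quasi-static limit of boundary driven exclusion
processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{boundary driven exclusion process, relative entropy,
quasi-static transformations, first order correction}

\begin{abstract}
We study a gradient, weakly asymmetric exclusion process on
$\{1,\dots,N-1\}$, coupled to slowly varying reservoirs and observed
in the time scale $N^2\epsilon_N^{-1}$. Chavez and Landim determined
its density up to order $\epsilon_N$ when
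$1\ll\epsilon_N^{-1}\ll N^{1/4}$. We give a short proof of their
theorem, which needs no block averages and no exponential moments, and
which covers the range $1\ll\epsilon_N^{-1}\ll N^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

A driven diffusive system whose environment is modified slowly stays
close to the stationary state selected by the current values of the
parameters. The thermodynamics of these transformations was developed
in \cite{bgjl}. In the quasi-static limit the renormalized work
depends only on the endpoints of the transformation. To compare two
slow transformations one therefore needs the next term in the
expansion of the density \cite{bdgjl}.

In one dimension, after a change of time, the density solves
\begin{equation}
\label{pde}
\left\{
\begin{aligned}
& \partial_t\rho \;=\; \ell\,\partial_x\big\{D(\rho)\,\partial_x\rho
-\chi(\rho)\,E\big\}\;,\\
& \rho(t,0)=\alpha_0(t)\;,\quad \rho(t,1)=\alpha_1(t)\;.
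\end{aligned}
\right.
\end{equation}
Here $D$ is the diffusivity, $\chi$ the mobility, $E$ the external
field, $\alpha_0,\alpha_1$ are the densities of the reservoirs, and
$\ell=\epsilon^{-1}$ is large. If $E=0$ and
$\alpha_0=\alpha_1=\alpha$, then for $t>0$
\begin{equation}
\label{v}
\rho(t,x)\;=\;\alpha(t)+\epsilon\,v_t(x)+o(\epsilon)\;,\qquad
v_t(x)\;=\;\frac{\alpha'(t)}{2D(\alpha(t))}\;x\,(x-1)\;.
\end{equation}

De Masi and Olla \cite{do} derived the leading term from a microscopic
dynamics. Chavez and Landim \cite{cl} obtained the correction for
gradient exclusion processes speeded up by $\ell_NN^2$. Let $H_N(t)$
be the entropy of the law of the process relative to the product
measure with profile $\rho(t,\cdot)$. Their main theorem says that the
bound $H_N=o(N\epsilon_N^2)$ propagates in time if
$N\epsilon_N^4\to\infty$, $\ell_N\epsilon_N$ is bounded, and $\rho$
satisfies certain a priori bounds. Their proof combines an estimate of
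the Dirichlet form, replacement lemmas on mesoscopic boxes and at the
boundary, and a large deviations bound. A long chain of energy
estimates then verifies the a priori bounds in the setting of
\eqref{v}.

We prove in Theorem \ref{main} that, under the same a priori bounds,
\begin{equation*}
H_N(t)\;\le\;C\,\big\{H_N(0)+1+\ell_N/N\big\}\;.
\end{equation*}
This contains the theorem of \cite{cl}, and relaxes the condition on
$\epsilon_N$ to $N\epsilon_N^2\to\infty$.

The argument rests on one observation. The nonlinear part of the
entropy production is a martingale in the space variable. A single
summation by parts, which runs all the way to a reservoir, writes it as
a sum of currents, controlled by the Dirichlet form, plus another
martingale. The chain rule and Pinsker's inequality bound everything
that remains. The bulk and the boundary are treated by the same
formula. The energy estimates are replaced by one application of the
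maximum principle.

The framework is Yau's relative entropy method \cite{y}. The closest
earlier work is that of Jara and Menezes \cite{jm}, who obtained an
entropy bound of order one for the weakly asymmetric simple exclusion
process on the one-dimensional torus. From them we take the variables
$\omega_k$ below, and the idea of absorbing the terms of degree at
least two in the Dirichlet form through an integration by parts. Their
main lemma, valid in all dimensions, relies on flows, averages over
boxes and concentration inequalities for quadratic forms. Proposition
\ref{key} takes its place here and needs none of these. Gon\c calves,
Jara, Marinho and Menezes \cite{gjmm} adapted the method to the
symmetric simple exclusion process with equal reservoirs. The idea of
transporting an occupation variable to a reservoir appears in their
proof of a logarithmic Sobolev inequality. For gradient models with
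speed change on the torus, Landim and Sethuraman \cite{ls} recently
proved entropy bounds by a multi-scale analysis, with an error
$N^{1/3+b}$ in dimension one. The use of the chain rule with Pinsker's
inequality as a substitute for concentration estimates goes back to
Marton \cite{m}.

\section{Notation and main results}

Theorem \ref{diff} to Corollary \ref{cor2}, and Theorem \ref{main},
carry the same numbers as their counterparts in the arXiv version of
\cite{cl}.

\subsection{The model}

Let $\Lambda_N=\{1,\dots,N-1\}$ and $\Sigma_N=\{0,1\}^{\Lambda_N}$,
$N\ge2$. A cylinder function $\Psi$ on $\{0,1\}^{\bb Z}$ is a
polynomial of degree at most one in each variable, and this formula
extends it to $[0,1]^{\bb Z}$. Write
$\hat\Psi(\theta)=\Psi(\dots,\theta,\theta,\dots)$ for its mean under
the Bernoulli measure of density $\theta$, and
$\Psi_k(\eta)=\Psi(\tau_k\eta)$, where $(\tau_k\eta)_j=\eta_{k+j}$.

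Fix a strictly positive cylinder function $c$ which depends neither on
$\eta_0$ nor on $\eta_1$. We assume the gradient condition: for some
cylinder function $h$,
\begin{equation}
\label{grad}
(\eta_k-\eta_{k+1})\,c_k\;=\;h_k-h_{k+1}\;,\quad k\in\bb Z\;.
\end{equation}
In \cite{cl}, $(\eta_0-\eta_1)c$ is assumed to be a finite sum of terms
$\sum_j m(j)\Psi_j$, with $m$ finitely supported and $\sum_jm(j)=0$.
This is the same condition, because each difference $\Psi_j-\Psi_0$
telescopes. Both sides of \eqref{grad} are affine in each variable, so
the identity holds on $[0,1]^{\bb Z}$.

Let $\alpha_0,\alpha_1:\bb R_+\to(0,1)$ be of class $C^1$, and let
$E:\bb R_+\times[0,1]\to\bb R$ be continuous together with
$\partial_xE$. (In \cite{cl}, $E$ belongs to $C^{1,2}$, and the
reservoirs are described by the chemical potentials
$\lambda_i=\log[\alpha_i/(1-\alpha_i)]$.) At time $t$, a configuration
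$\eta\in\Sigma_N$ is extended to $\bb Z$ by
\begin{equation*}
\eta_j=\alpha_0(t)\;\text{ for }j\le0\;,\qquad
\eta_j=\alpha_1(t)\;\text{ for }j\ge N\;.
\end{equation*}
For $0\le k\le N-1$, a particle jumps from $k$ to $k+1$ at rate
$q_k^+$, and from $k+1$ to $k$ at rate $q_k^-$, where
\begin{equation*}
q_k^+=e^{E_k/2N}\,c_k\,\eta_k(1-\eta_{k+1})\;,\qquad
q_k^-=e^{-E_k/2N}\,c_k\,\eta_{k+1}(1-\eta_k)\;,
\end{equation*}
$E_k=E(t,k/N)$ for $k\le N-2$, and $E_{N-1}=E(t,1)$. Jumps from or to
the sites $0$ and $N$ create or remove a particle. These are the rates
of \cite{cl}.

For $g:\Sigma_N\to\bb R$, let $g_k^{10}$ and $g_k^{01}$ be obtained
from $g$ by setting $(\eta_k,\eta_{k+1})$ equal to $(1,0)$ and to
$(0,1)$. A value assigned to site $0$ or $N$ is ignored. The generator
is then
\begin{equation*}
L_N(t)\,g\;=\;\sum_{k=0}^{N-1}(q_k^--q_k^+)\,\nabla_kg\;,\qquad
\nabla_kg\;=\;g_k^{10}-g_k^{01}\;.
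\end{equation*}
Note that $\nabla_kg$ does not depend on $\eta_k,\eta_{k+1}$.

\subsection{Transformations}

The transport coefficients are
\begin{equation*}
D=\hat c\;,\qquad \chi=\kappa\,D\;,\qquad\text{where}\quad
\kappa(\theta)=\theta(1-\theta)\;.
\end{equation*}
By a solution of \eqref{pde} we mean a function
$\rho:\bb R_+\times[0,1]\to[0,1]$ which satisfies the equation and is
continuous together with $\partial_t\rho$, $\partial_x\rho$ and
$\partial_x^2\rho$. In \cite{cl} its existence is secured by
compatibility conditions on the data, through
\cite[Theorem V.6.1]{lsu}. We take the solution as given.

Let $\rho_N$ be a solution with $\ell=\ell_N\ge1$, and let $\mu_N(t)$
be the law at time $t$ of the chain with generator $\ell_NN^2L_N(t)$.
The initial law is arbitrary. Denote by $\nu^N_{\rho_N(t)}$ the product
measure on $\Sigma_N$ with density $\rho_N(t,k/N)$ at site $k$, and set
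\begin{equation*}
H_N(t)\;=\;H\big(\mu_N(t)\,\big|\,\nu^N_{\rho_N(t)}\big)\;,\qquad
H(\mu|\nu)\;=\;\sum_\eta\mu(\eta)\log\frac{\mu(\eta)}{\nu(\eta)}\;\cdot
\end{equation*}

\begin{theorem}
\label{diff}
Let $\ell_N=1$, and let $\rho_N=\rho$ be a solution with
$0<\rho(0,\cdot)<1$. For each $T>0$ there is a constant $C$ such that
$H_N(t)\le C\{H_N(0)+1\}$ for all $N$ and all $t\le T$.
\end{theorem}

\begin{corollary}
\label{cor1}
Suppose in addition that $H_N(0)=o(N)$. For $t\ge0$, a continuous
function $\varphi$ on $[0,1]$ and a cylinder function $\Psi$,
\begin{equation*}
\lim_{N\to\infty}\bb E_{\mu_N(t)}\Big|\,\frac1N\sum_{k=1}^{N-1}
\varphi(k/N)\,\Psi_k-\int_0^1\varphi(x)\,\hat\Psi(\rho(t,x))\,dx\,
\Big|\;=\;0\;.
\end{equation*}
\end{corollary}

\subsection{Quasi-static transformations}
\label{qs}

In this subsection $E=0$, and $\alpha_0=\alpha_1=\alpha$ is of class
$C^2$. Let $\epsilon_N\to0$, $\ell_N=\epsilon_N^{-1}$, and
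\begin{equation*}
\rho_N(0,\cdot)\;=\;\alpha(0)+\epsilon_N\gamma_N\;,
\end{equation*}
where the functions $\gamma_N$ vanish at $0$ and $1$ and are bounded
in $C^2([0,1])$. (The estimates of \cite{cl} require a bound in $C^4$.)
The function $v_t$ of \eqref{v} is the solution of
$\partial_x(D(\alpha(t))\partial_xv_t)=\alpha'(t)$ which vanishes at
both endpoints.

\begin{proposition}
\label{prop}
Let $a=\min_{[0,1]}D>0$. For each $T>0$ there is a constant $C$ such
that, for all large $N$ and all $t\le T$,
\begin{gather*}
\Vert\rho_N(t)-\alpha(t)\Vert_\infty
+\Vert\partial_x\rho_N(t)\Vert_\infty
+\Vert\partial^2_x\rho_N(t)\Vert_\infty\;\le\;C\epsilon_N\;,\\
\Vert\rho_N(t)-\alpha(t)-\epsilon_Nv_t\Vert_\infty\;\le\;
C\epsilon_N\big(e^{-at/\epsilon_N}+\epsilon_N\big)\;.
\end{gather*}
\end{proposition}

\begin{theorem}
\label{quasi}
If $N\epsilon_N^2\to\infty$ and $H_N(0)=o(N\epsilon_N^2)$, then
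$H_N(t)=o(N\epsilon_N^2)$ for every $t>0$.
\end{theorem}

\begin{corollary}
\label{cor2}
In the setting of Theorem \ref{quasi}, for $t>0$, a bounded function
$\varphi$ on $[0,1]$ and a cylinder function $\Psi$,
\begin{equation*}
\lim_{N\to\infty}\bb E_{\mu_N(t)}\Big|\,\frac1{N\epsilon_N}
\sum_{k=1}^{N-1}\varphi(k/N)\Big\{\Psi_k-
\hat\Psi\big(\alpha(t)+\epsilon_Nv_t(k/N)\big)\Big\}\Big|\;=\;0\;.
\end{equation*}
\end{corollary}

This is the form announced in the introduction of \cite{cl}. If
$\varphi$ is Lipschitz, the deterministic sum may be replaced by an
integral, as in \cite[Corollary 2.5]{cl}. That replacement does require
some regularity of $\varphi$, as the example $\Psi=1$ shows. The time
$t=0$ must also be left out, since $\gamma_N$ need not be close to
$v_0$.

\section{Proof of the main results}

Both theorems above follow from a general one. Let
\begin{equation*}
F_N\;=\;\frac{\partial_x\rho_N}{\kappa(\rho_N)}-E\;,
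\qquad\text{so that}\qquad
\partial_t\rho_N\;=\;\ell_N\,\partial_x\{\chi(\rho_N)F_N\}\;.
\end{equation*}

\begin{theorem}
\label{main}
Fix $T>0$, $0<\delta<1/2$ and $A<\infty$. Assume that, on
$[0,T]\times[0,1]$,
\begin{equation}
\label{hyp}
\delta\le\rho_N\le1-\delta\;,\qquad
|F_N|+|\partial_xF_N|\le\frac A{\ell_N}\;,\qquad
|E|+|\partial_xE|\le A\;.
\end{equation}
There is a constant $C$, depending only on $c,\delta,A,T$, such that
\begin{equation}
\label{bound}
H_N(t)\;\le\;C\,\big\{H_N(0)+1+\ell_N/N\big\}\;,\quad 0\le t\le T\;.
\end{equation}
In particular, if $\ell_N\epsilon_N$ is bounded,
$N\epsilon_N^2\to\infty$ and $H_N(0)=o(N\epsilon_N^2)$, then
$\sup_{t\le T}H_N(t)=o(N\epsilon_N^2)$.
\end{theorem}

The first two conditions in \eqref{hyp} are the a priori bounds assumed
in \cite[Theorem 3.1]{cl}. The third holds for any field of class
$C^{1,2}$. The last assertion is therefore that theorem, with
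$N\epsilon_N^2\to\infty$ in place of $N\epsilon_N^4\to\infty$.

We first introduce some notation. Consider numbers $r_0,\dots,r_N$ with
\begin{equation}
\label{r}
\delta\le r_k\le1-\delta\;,\qquad |r_{k+1}-r_k|\le B/N\;.
\end{equation}
Let $\nu$ be the product measure on $\Sigma_N$ with density $r_k$ at
site $k$, and put $\eta_0=r_0$, $\eta_N=r_N$. Let
$\omega_k=(\eta_k-r_k)/\kappa(r_k)$, so that $\omega_0=\omega_N=0$. For
$0\le k\le N-1$, define the current
\begin{equation}
\label{J}
\begin{aligned}
J_k\;&=\;\frac{\eta_k(1-\eta_{k+1})}{r_k(1-r_{k+1})}
-\frac{\eta_{k+1}(1-\eta_k)}{r_{k+1}(1-r_k)}\\
&=\;\omega_k-\omega_{k+1}+(r_k-r_{k+1})\,\omega_k\,\omega_{k+1}\;.
\end{aligned}
\end{equation}
The second expression comes from $\eta_k/r_k=1+(1-r_k)\omega_k$ and
$(1-\eta_k)/(1-r_k)=1-r_k\omega_k$. If $U$ does not depend on
$\eta_k,\eta_{k+1}$, integrating these two variables in the first
expression gives, for every function $g$,
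\begin{equation}
\label{ibp}
\bb E_\nu[\,U J_k\,g\,]\;=\;\bb E_\nu[\,U\,\nabla_kg\,]\;.
\end{equation}
This includes the boundary bonds $k=0$ and $k=N-1$. For a probability
measure $\mu$ with density $g=d\mu/d\nu$, set
\begin{equation*}
H=H(\mu|\nu)\;,\qquad
\mc D=\sum_{k=0}^{N-1}\bb E_\nu\big[(\nabla_k\sqrt g)^2\big]\;.
\end{equation*}
Let $\Pi$ be the orthogonal projection in $L^2(\nu)$ whose kernel is
the space of affine functions, spanned by
$1,\omega_1,\dots,\omega_{N-1}$. Finally, fix $R\ge1$ such that $c$ and
$h$ depend only on the sites in $[-R,R]$. A function is \emph{local at
$k$} if it depends only on the sites in $[k-R,k+R]$.

\begin{proof}[Proof of Theorem \ref{main}]
We drop the index $N$ from $\rho_N,F_N,\ell_N$. Constants, including
those in $O(\cdot)$, depend only on $c,\delta,A,T$. Since
$\partial_x\rho=\kappa(\rho)(F+E)$, the functions $\partial_x\rho$ and
$\partial_x^2\rho$ are $O(1)$.

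As reference densities we take the averages over cells,
\begin{equation*}
r_k(t)=N\int_{(k-1/2)/N}^{(k+1/2)/N}\rho(t,x)\,dx\;,\quad
k\in\Lambda_N\;,
\end{equation*}
together with $r_0=\alpha_0$ and $r_N=\alpha_1$. Then
$r_k=\rho(t,k/N)+O(N^{-2})$, and \eqref{r} holds. Moreover,
$\log(\nu/\nu^N_{\rho(t)})=O(1/N)$, so it suffices to prove
\eqref{bound} for $H=H(\mu|\nu)$, with $\mu=\mu_N(t)$. The advantage of
this choice is the exact conservation law
\begin{equation}
\label{cons}
\frac{dr_k}{dt}=N(\Phi_k-\Phi_{k-1})\;,\qquad
\Phi_k=\ell\,[\chi(\rho)F]\Big(t,\frac{k+1/2}N\Big)\;.
\end{equation}
This is the only use we make of the equation, so the proof applies
equally to weak solutions which satisfy \eqref{hyp}. Below, sums
without limits run over $0\le k\le N-1$.

\smallskip\noindent{\bf Step 1: Entropy production.}
The chain is irreducible, so $g>0$ for $t>0$, and
\begin{equation*}
\frac{dH}{dt}\;=\;\ell N^2\,\bb E_\nu[\,g\,L_N\log g\,]
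-\bb E_\mu[\,\partial_t\log\nu\,]\;.
\end{equation*}
By \eqref{cons},
$\partial_t\log\nu=\sum_{k\in\Lambda_N}(dr_k/dt)\,\omega_k
=N\sum_k\Phi_k(\omega_k-\omega_{k+1})$. The inequality
$x\log(y/x)\le y-x-(\sqrt y-\sqrt x)^2$ gives
\begin{equation*}
\bb E_\nu[\,g\,L_N\log g\,]\;\le\;\bb E_\nu[L_Ng]
-\sum_k\bb E_\nu\big[(q_k^++q_k^-)(\nabla_k\sqrt g)^2\big]\;.
\end{equation*}
Integrate $\eta_k$ and $\eta_{k+1}$ in the $k$-th term of both
expressions on the right. The last sum is seen to be at least
$b\,\mc D$ for a constant $b>0$, and, by \eqref{ibp},
\begin{gather*}
\bb E_\nu[L_Ng]\;=\;\sum_k\beta_k\,\bb E_\nu[c_k\nabla_kg]
\;=\;\sum_k\beta_k\,\bb E_\mu[c_kJ_k]\;,\\
\beta_k\;=\;e^{-E_k/2N}r_{k+1}(1-r_k)-e^{E_k/2N}r_k(1-r_{k+1})\;.
\end{gather*}
Therefore,
\begin{equation}
\label{yau}
\begin{gathered}
\frac{dH}{dt}\;\le\;-\,b\,\ell N^2\mc D+\bb E_\mu[W]\;,\\
W\;=\;\sum_k\big\{\ell N^2\beta_k\,c_kJ_k
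-N\Phi_k(\omega_k-\omega_{k+1})\big\}\;.
\end{gathered}
\end{equation}

\smallskip\noindent{\bf Step 2: Two cancellations.}
The first cancellation removes the linear terms. Let $F_k=F(t,k/N)$,
$\bar c_k=\bb E_\nu[c_k]\ge\min c$, and $G_k=\Phi_k/\bar c_k$. By
independence, $\bar c_k$ is the polynomial $c$ evaluated at densities
which differ from $r_k$ by $O(1/N)$. Hence $\bar c_k=D(r_k)+O(1/N)$.
Since $\ell F$ and its space derivative are $O(1)$,
\begin{equation}
\label{G}
G_k\;=\;\ell F_k\,\kappa(r_k)+O(1/N)\;.
\end{equation}
Expanding the exponentials,
\begin{equation*}
N\beta_k\;=\;N(r_{k+1}-r_k)-E_k\,\kappa(r_k)+O(1/N)
\;=\;F_k\,\kappa(r_k)+O(1/N)\;.
\end{equation*}
Thus $e_k:=\ell N^2\beta_k-NG_k$ is $O(\ell)$.

If $U$ is affine, $\nabla_kU$ is a constant, equal to
$\bb E_\nu[(\omega_k-\omega_{k+1})U]$. By \eqref{ibp},
$\bb E_\nu[c_kJ_kU]=\bar c_k\nabla_kU$. It follows that
$\Pi(c_kJ_k)=c_kJ_k-\bar c_k(\omega_k-\omega_{k+1})$, and so
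\begin{equation}
\label{W}
W\;=\;\sum_ke_k\,c_kJ_k\;+\;\Pi V\;,\qquad
V\;=\;\sum_kNG_k\,c_kJ_k\;.
\end{equation}

The second cancellation removes the factor $N$ from $V$. By the first
line of \eqref{J}, $\kappa(r_k)J_k=\eta_k-\eta_{k+1}+O(1/N)$. With
\eqref{G} and the gradient condition \eqref{grad}, this gives
\begin{equation*}
NG_k\,c_kJ_k\;=\;N\ell F_k\,(h_k-h_{k+1})+Y_k\;,
\end{equation*}
where $Y_k$ is $O(1)$ and local at $k$. Summing by parts,
$V=\sum_{k=0}^NV_k$, where
\begin{gather*}
V_k=N\ell(F_k-F_{k-1})\,h_k+Y_k\;,\quad k\in\Lambda_N\;,\\
V_0=N\ell F_0\,h_0+Y_0\;,\qquad V_N=-N\ell F_{N-1}\,h_N\;.
\end{gather*}
Each $V_k$ is local at $k$. By \eqref{hyp}, $V_k=O(1)$ for
$k\in\Lambda_N$, while $V_0$ and $V_N$ are $O(N)$.

\smallskip\noindent{\bf Step 3: Conclusion.}
Apply Lemma \ref{dir} below to the first term of \eqref{W}, and
Proposition \ref{key} to the second. Then \eqref{yau} becomes
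\begin{equation*}
\frac{dH}{dt}\;\le\;-\,b\,\ell N^2\mc D+C\ell\sqrt{N\mc D}
+C\sqrt{(N^2\mc D+H)(1+H)}\;.
\end{equation*}
Since $\ell\ge1$, Young's inequality bounds the right-hand side by
$C(H+1+\ell/N)$, and Gronwall's lemma yields \eqref{bound}. For the
last assertion of the theorem, note that
$\ell_N/N\le C/(N\epsilon_N)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
As $\chi(\rho)=\rho(1-\rho)D(\rho)$, each of the functions $w=\rho$ and
$w=1-\rho$ solves an equation
$\partial_tw=D(\rho)\partial_x^2w+b_1\partial_xw+b_2w$ with
coefficients bounded on $[0,T]\times[0,1]$. Both are positive at $t=0$
and at $x=0,1$, so the maximum principle bounds them away from zero.
The other conditions in \eqref{hyp} hold by continuity, and Theorem
\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasi}]
Here $F_N=\partial_x\rho_N/\kappa(\rho_N)$. The first estimate of
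Proposition \ref{prop} gives \eqref{hyp} for large $N$, and Theorem
\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
Increase $R$ so that $\Psi_k$ is local at $k$, and take
$\nu=\nu^N_{\rho_N(t)}$. Since
$\bb E_\nu[\Psi_k]=\hat\Psi(\rho_N(t,k/N))+O(1/N)$, Lemma \ref{ent}(b)
gives
\begin{equation*}
\bb E_{\mu_N(t)}\Big|\,\frac1N\sum_{k=1}^{N-1}\varphi(k/N)
\big\{\Psi_k-\hat\Psi(\rho_N(t,k/N))\big\}\Big|
\;\le\;C\sqrt{\frac{1+H_N(t)}N}\;\cdot
\end{equation*}
In Corollary \ref{cor1} the right-hand side vanishes in the limit, and
the Riemann sums converge. In Corollary \ref{cor2} it is
$o(\epsilon_N)$, and Proposition \ref{prop} allows us to replace
$\rho_N(t)$ by $\alpha(t)+\epsilon_Nv_t$ with an error
$o(\epsilon_N)$.
\end{proof}

\section{Entropy estimates}

No dynamics enters this section. The numbers $r_k$ satisfy \eqref{r},
$\mu$ is any probability measure on $\Sigma_N$, and constants depend
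only on $\delta,B,R$.

\begin{lemma}
\label{dir}
If $U_k$ does not depend on $\eta_k,\eta_{k+1}$, $0\le k\le N-1$, then
\begin{equation*}
\Big|\sum_k\bb E_\mu[U_kJ_k]\Big|\;\le\;C\sqrt{\mc D}\,
\Big(\sum_k\bb E_\mu[U_k^2]\Big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{ibp}, $\bb E_\mu[U_kJ_k]=\bb E_\nu[U_k\nabla_kg]$. We have
$(\nabla_kg)^2\le2(g_k^{10}+g_k^{01})(\nabla_k\sqrt g)^2$. Each of the
two patterns has $\nu$-probability at least $\delta^2$, whence
$\bb E_\nu[U_k^2(g_k^{10}+g_k^{01})]\le\delta^{-2}\,\bb E_\mu[U_k^2]$.
Conclude by the Cauchy--Schwarz inequality.
\end{proof}

Let $\mc F_k=\sigma(\eta_1,\dots,\eta_k)$, with $\mc F_0$ trivial. A
sequence $(\xi_k)_{k\in\Lambda_N}$ is \emph{predictable} if each
$\xi_k$ is $\mc F_{k-1}$-measurable. Since $\eta_k$ takes two values,
the increment $\bb E_\nu[U|\mc F_k]-\bb E_\nu[U|\mc F_{k-1}]$ of a
function $U$ is an $\mc F_{k-1}$-measurable multiple of $\omega_k$.
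Explicitly,
\begin{equation}
\label{mart}
U=\bb E_\nu[U]+\sum_{k=1}^{N-1}X_k(U)\,\omega_k\;,\qquad
X_k(U)=\bb E_\nu\big[(\eta_k-r_k)\,U\,\big|\,\mc F_{k-1}\big]\;.
\end{equation}
Clearly $|X_k(U)|\le\Vert U\Vert_\infty$. If $U$ is local at $j$, then
so is $X_k(U)$, and $X_k(U)=0$ for $|k-j|>R$.

\begin{lemma}
\label{ent}
{\rm(a)} For every predictable sequence $(\xi_k)$,
\begin{equation*}
\Big|\sum_k\bb E_\mu[\xi_k\omega_k]\Big|\;\le\;C\sqrt H\,
\Big(\sum_k\bb E_\mu[\xi_k^2]\Big)^{1/2}.
\end{equation*}
{\rm(b)} Let $U=\sum_{j\in\Lambda_N}U_j$, where $U_j$ is local at $j$,
$|U_j|\le1$ and $\bb E_\nu[U_j]=0$. Then
$\bb E_\mu[U^2]\le CN(1+H)$.
\end{lemma}

\begin{proof}
Let $p_k=\bb E_\mu[\eta_k|\mc F_{k-1}]$. The chain rule for the entropy
and Pinsker's inequality for two Bernoulli laws give
\begin{equation*}
H=\sum_k\bb E_\mu\Big[p_k\log\frac{p_k}{r_k}
+(1-p_k)\log\frac{1-p_k}{1-r_k}\Big]
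\;\ge\;2\sum_k\bb E_\mu\big[(p_k-r_k)^2\big]\;.
\end{equation*}
With $\zeta_k=\xi_k/\kappa(r_k)$, write
\begin{equation*}
\sum_k\xi_k\omega_k\;=\;\sum_k\zeta_k(\eta_k-p_k)
+\sum_k\zeta_k(p_k-r_k)\;.
\end{equation*}
Under $\mu$, the terms of the first sum on the right are martingale
differences. This sum has mean zero, and (a) follows by applying the
Cauchy--Schwarz inequality to the second.

For (b), take $\xi_k=X_k(U)$, so that $U=\sum_k\xi_k\omega_k$ and
$|\xi_k|\le2R+1$. The first sum has second moment at most $CN$, by
orthogonality. The square of the second is at most
$CN\sum_k(p_k-r_k)^2$, whose mean is at most $CNH$.
\end{proof}

\begin{proposition}
\label{key}
Let $V=\sum_{j=0}^NV_j$, where $V_j$ is local at $j$, $|V_j|\le1$ for
$j\in\Lambda_N$, and $|V_0|,|V_N|\le N$. Then
\begin{equation*}
\big|\,\bb E_\mu[\Pi V]\,\big|\;\le\;C\sqrt{(N^2\mc D+H)(1+H)}\;.
\end{equation*}
\end{proposition}

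\begin{proof}
For any function $U$, let
\begin{equation*}
S_k\;=\;S_k(U)\;=\;\sum_{i=1}^k\big\{X_i(U)-\bb E_\nu[X_i(U)]\big\}\;.
\end{equation*}
The orthogonal projection of $U$ on the affine functions is
$\bb E_\nu[U]+\sum_k\bb E_\nu[X_k(U)]\,\omega_k$. Hence, by
\eqref{mart}, $\Pi U=\sum_{k=1}^{N-1}(S_k-S_{k-1})\,\omega_k$. Sum by
parts, and use $\omega_N=0$ and \eqref{J}:
\begin{equation*}
\Pi U\;=\;\sum_{k=1}^{N-1}S_k\,(\omega_k-\omega_{k+1})
\;=\;\sum_{k=1}^{N-1}S_kJ_k
+\sum_{k=1}^{N-2}\big[(r_{k+1}-r_k)\,S_k\,\omega_k\big]\,\omega_{k+1}\;.
\end{equation*}
The function $S_k$ depends only on $\eta_1,\dots,\eta_{k-1}$, so Lemma
\ref{dir} applies to the first sum on the right. The bracket in the
second is $\mc F_k$-measurable and bounded by $C|S_k|/N$, so Lemma
\ref{ent}(a) applies to it. We obtain
\begin{equation*}
\big|\,\bb E_\mu[\Pi U]\,\big|\;\le\;C\sqrt{N^2\mc D+H}\;
\Big(\frac1{N^2}\sum_{k=1}^{N-1}\bb E_\mu[S_k^2]\Big)^{1/2}.
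\end{equation*}

Take first $U=\sum_{j\in\Lambda_N}V_j$. Then $S_k=\sum_jS_k(V_j)$, and
each $S_k(V_j)$ is local at $j$, centered under $\nu$, and bounded by
$2(2R+1)$. By Lemma \ref{ent}(b), $\bb E_\mu[S_k^2]\le CN(1+H)$, which
gives the required bound for $U$.

Take next $U=V_N$. Then $S_k=0$ for $k<N-R$, and $|S_k|\le CN$ for the
remaining indices, of which there are at most $R$. Thus
$\sum_kS_k^2\le CN^2$, and the required bound follows again.

Finally, the reflection $k\mapsto N-k$, applied to $\mu$ and $\nu$,
preserves \eqref{r}, $H$, $\mc D$ and the space of affine functions. It
reduces the case $U=V_0$ to the previous one.
\end{proof}

\section{The hydrodynamic equation}

It remains to prove Proposition \ref{prop}. We apply the maximum
principle to the time derivative of the solution, which controls the
space derivatives through the equation. Since $D$ is smooth and
positive, $\rho_N$ is of class $C^\infty$ in $(0,\infty)\times(0,1)$,
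by interior regularity for parabolic equations \cite[Chapter 3]{f}.

\begin{proof}[Proof of Proposition \ref{prop}]
Omit the index $N$, and let $d$ be a primitive of $D$, so that
$\partial_t\rho=\ell\,\partial_x^2d(\rho)$. Consider
\begin{equation*}
y\;=\;\partial_t\{d(\rho)-d(\alpha)\}
\;=\;D(\rho)\,\partial_t\rho-D(\alpha)\,\alpha'\;.
\end{equation*}
This function is continuous on $[0,T]\times[0,1]$ and vanishes at
$x=0,1$. At time zero,
$\partial_t\rho=D(\rho)\gamma''+\epsilon D'(\rho)(\gamma')^2$, so
$|y(0,\cdot)|<K$ for a constant $K$ independent of $N$.
Differentiating the equation in time, we find in the interior
\begin{equation*}
\mc Py\;:=\;\partial_ty-\ell D(\rho)\,\partial_x^2y
\;=\;D'(\rho)(\partial_t\rho)^2-(D(\alpha)\alpha')'\;.
\end{equation*}
Hence $|\mc Py|\le C_1(1+y^2)$, with $C_1$ independent of $N$.

Choose $M$ with $2aM>C_1\{1+4(K+1)^2\}$, take $N$ so large that
$\ell\ge M$, and let
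\begin{equation*}
z(t,x)\;=\;\big(Ke^{-a\ell t}+M/\ell\big)\,\big\{1+x(1-x)\big\}\;.
\end{equation*}
Then $0<z\le2(K+1)$, and $\mc Pz\ge2aM$ because $D\ge a$. We claim that
$|y|<z$. This holds at $t=0$ and at $x=0,1$. If it fails somewhere, let
$t>0$ be the first time at which $\pm y=z$ at some point $x\in(0,1)$.
At $(t,x)$, the function $\pm y-z$ has a nonnegative time derivative
and a nonpositive second space derivative. Therefore
\begin{equation*}
0\;\le\;\mc P(\pm y-z)\;\le\;C_1(1+z^2)-2aM\;<\;0\;,
\end{equation*}
a contradiction. We have shown that $|y|\le C(e^{-a\ell t}+\epsilon)$.
In particular, $\partial_t\rho$ is bounded.

If a function $u$ vanishes at $0$ and $1$, then $|u|$ and $|u'|$ are
bounded by $\Vert u''\Vert_\infty$. Take $u=d(\rho)-d(\alpha)$, for
which $\partial_x^2u=\epsilon\,\partial_t\rho$. This shows that
$\rho-\alpha$ and $\partial_x\rho$ are $O(\epsilon)$. So is
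$\partial_x^2\rho$, since
$D(\rho)\partial_x^2\rho=\epsilon\,\partial_t\rho
-D'(\rho)(\partial_x\rho)^2$. This is the first estimate.

Now take $u=d(\rho)-d(\alpha)-\epsilon D(\alpha)v_t$. By the first
estimate and the bound on $y$,
\begin{equation*}
\partial_x^2u\;=\;\epsilon\,(\partial_t\rho-\alpha')
\;=\;\epsilon\;\frac{y+\{D(\alpha)-D(\rho)\}\,\alpha'}{D(\rho)}
\;=\;O\big(\epsilon\,e^{-a\ell t}+\epsilon^2\big)\;.
\end{equation*}
Since $u=D(\alpha)(\rho-\alpha-\epsilon v_t)+O(\epsilon^2)$, the second
estimate follows.
\end{proof}

\end{document}
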